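\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{rmk}[tm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}
\title{Effective very ampleness with a single canonical factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be ample on a complex projective manifold $X$ of dimension $n$, and
let $\tau L-K_X$ be nef, $\tau\geq1$. We prove that $K_X+mL$ is very ample for
$m$ of order $\tau^{\gamma_n}$, where $\gamma_3=1/4$, $\gamma_4=1/3$ and
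$\gamma_n\leq1-\sqrt{2/n}+1/(2n)$. The result extends to higher jets at several
points, and to $K_X\otimes E\otimes\det E\otimes L^{\otimes m}$ with $E$ nef.
No smaller power of $\det E$ will do.
\end{abstract}

\section{Introduction}

Let $X$ be a nonsingular complex projective variety of dimension $n\geq2$ and
let $L$ be an ample line bundle on $X$. Fujita conjectured that $K_X+mL$ is free
for $m\geq n+1$ and very ample for $m\geq n+2$. For freeness, a quadratic bound
is due to Angehrn and Siu \cite{AS} and a linear one to Han \cite{Han}. The
preprint \cite{OAI} obtains the conjectured bound.

Tangent vectors are much less well understood. As far as I know, no bound
depending only on $n$ is available for the very ampleness of $K_X+mL$, even when
$n=3$. Demailly \cite{Dem} and Siu \cite{Siu} obtained such bounds for
$2K_X+mL$. For the same reason, de Cataldo's theorem on embeddings into
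Grassmannians by the bundles
$K_X^{\otimes a}\otimes E\otimes\det E\otimes L^{\otimes m}$, with $E$ nef,
requires $a\geq2$; see \cite{dC}, Theorem 3.7.

One can have $a=1$ by letting $m$ depend on a real number $\tau\geq1$ such that
$\tau L-K_X$ is nef. Freeness and Castelnuovo--Mumford regularity then give a
bound that is linear in $\tau$. Fujita's conjecture predicts that $\tau$ can be
removed altogether. This note lowers the exponent of $\tau$ from $1$ to
$$
\gamma_n:=\max_{1\leq s\leq n-1}\ \frac{n-s}{s}\sum_{i=1}^{s-1}\frac1{n-i}.
$$
We have $\gamma_2=0$, $\gamma_3=1/4$, $\gamma_4=1/3$, $\gamma_5=7/18$, and in
general $\gamma_n\leq1-\sqrt{2/n}+1/(2n)$. Put $C_n:=(2n)^n(n+2)^4$.

\medskip
\noindent{\bf Theorem.} {\em Let $E$ be a nef vector bundle on $X$, let
$s_1,\dots,s_p$ be nonnegative integers, and put $\sigma:=\sum_j(n+s_j+1)^n$. If
$$m\ \geq\ C_n\,\sigma\,\tau^{\gamma_n},$$
then $K_X\otimes E\otimes\det E\otimes L^{\otimes m}$ generates jets of orders
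$s_1,\dots,s_p$ at any $p$ distinct points of $X$. In particular, $K_X+mL$ is
very ample for $m\geq2(n+2)^nC_n\tau^{\gamma_n}$.}
\medskip

This falls short of Fujita's conjecture, and also of a bound depending only on
$n$. I have not been able to remove $\tau$ for any $n\geq3$.

The method goes back to Demailly's numerical criterion for very ampleness
\cite{Dem}, which is the closest earlier work, and to its algebraic treatment by
Ein, Lazarsfeld and Nakamaye \cite{ELN}. Proposition \ref{ineq} is an algebraic
form of Demailly's self-intersection inequality. We prove it by differentiating
sections as in \cite{ELN} and \cite{EKL}, and by using the St\"uckrad--Vogel
intersection algorithm. What is added here is the solution of the resulting
system of inequalities (Lemma \ref{num}), which produces $\gamma_n$. For line
bundles, I expect that this exponent could also be extracted from Demailly's
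criterion by a suitable choice of its parameters. The passage to vector bundles
follows \cite{dC}, \S4.

At the end of \cite{dC} it is asked whether the factor $\det E$ can be dropped.
We show that it cannot be replaced by any fractional power smaller than one,
even on $\PP^2$.

\S1 collects the tools. \S2 constructs divisors with isolated singularities.
\S3 deduces the theorem above, more generally for direct images. \S4 deals with
the determinant.

\section{Notation and preliminaries}

We work over $\mathbb C$, and $X$, $n$, $L$, $\tau$ are as above. Subvarieties
are closed and irreducible. For a subvariety $G$, we write $\ord_G\bb$ for the
order of an ideal $\bb$ at a general point of $G$, and $\mult_GF$ for the
multiplicity there of an effective cycle $F$. Multiplier ideals are denoted by
$\JJ$; our reference for them is \cite{Laz}, Chapter 9.

A vector bundle $\mathcal F$ {\em generates jets of orders $s_1,\dots,s_p$} at
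distinct points $x_1,\dots,x_p$ if the map
$H^0(X,\mathcal F)\to\bigoplus_j\mathcal F/\mm_{x_j}^{s_j+1}\mathcal F$ is onto.

Let $F$ be an effective cycle of pure dimension greater than $\dim G$, and let
$D$ be an effective divisor containing no component of $F$. Then
\begin{equation}\label{mult}
\mult_G(D\cdot F)\ \geq\ \mult_GD\cdot\mult_GF.
\end{equation}
This follows from \cite{Ful}, \S12.4, after cutting with general hypersurfaces
through a general point of $G$.

\begin{lm}\label{tangent}
There is a nef line bundle $U$ such that $T_X\otimes U$ is globally generated
and $(n+2)^4\tau L-U$ is nef.
\end{lm}

\pf Put $b=\binom{n+1}2+2$. By \cite{AS}, the bundle $B=K_X+bL$ is free and
ample. Hence $H=K_X+(n+2)B$ is very ample and $U=K_X+(n+1)H$ is free
(\cite{Laz}, 1.8.23). On projective space $\Omega^{n-1}(n)$ is globally
generated. It follows that $T_X\otimes U=\Omega_X^{n-1}\otimes H^{\otimes(n+1)}$
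is globally generated. Finally,
$$U=(n+2)^2K_X+(n+1)(n+2)bL,$$
and $(n+2)^2\tau+(n+1)(n+2)b\leq(n+2)^2(1+b)\tau\leq(n+2)^4\tau$. \eop

We fix $U$ and $H$ as in this proof, and put $W:=nU+(n+1)H$.

\begin{lm}\label{diff}
{\rm (Cf. \cite{ELN}, \cite{EKL})} Let $N$ be a line bundle, let
$0\neq R\subset H^0(X,N)$ be a subspace with base ideal $\bb$, and let $e\geq0$
be an integer. There is a subspace of $H^0(X,N+eU+W)$ whose base ideal has order
$\max\{\ord_y\bb-e,\,0\}$ at every point $y\in X$.
\end{lm}

\pf Let $\mathcal D^e$ be the sheaf of differential operators of order at most
$e$ from $N$ to $N$, viewed as a left $\OO_X$-module. It has a filtration with
quotients $S^iT_X$, $0\leq i\leq e$. The bundle
$S^iT_X\otimes\OO_X(eU+W-qH)$ is isomorphic to
$$
K_X\otimes S^i(T_X\otimes U)\otimes\det(T_X\otimes U)\otimes
\OO_X\big((e-i)U+(n+1-q)H\big).
$$
For $1\leq q\leq n$ its higher cohomology is zero by Griffiths' vanishing
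theorem (\cite{Laz}, \S7.3.A). Thus $\OO_X(eU+W)\otimes\mathcal D^e$ is
$0$-regular with respect to $H$, and so it is globally generated.

Apply all of its global sections to all the elements of $R$. The base ideal of
the resulting system is locally generated by the partial derivatives of order at
most $e$ of the elements of $R$. This ideal has the stated orders. \eop

\noindent{\bf The defect of a linear system.} Let $A$ be ample, and let
$0\neq R\subset H^0(X,kA)$ have base ideal $\bb$. Let $\pi:X'\to X$ be a log
resolution of $\bb$ that is an isomorphism off the base locus. Write
$\bb\,\OO_{X'}=\OO_{X'}(-Z)$ and $M:=\pi^*A-Z/k$. Then $kM$ is free. We call
$$\delta(R):=A^n-M^n$$
the {\em defect} of $R$.

\begin{lm}\label{vol}
Let $x_1,\dots,x_p$ be distinct points, let $\sigma=\sum_j(n+s_j+1)^n$, and
assume that $A^n\geq\sigma$. There are $k\geq2$ and $0\neq R\subset H^0(X,kA)$
such that $\delta(R)\leq\sigma$ and $\ord_{x_j}\bb\geq k(n+s_j+\frac12)$ for
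every $j$.
\end{lm}

\pf On the blow-up of the points, with exceptional divisors $E_j$, consider the
class $\xi=A-\sum_j(n+s_j+\frac12)E_j$. Counting conditions gives
$$\operatorname{vol}(\xi)\geq A^n-\sum_j(n+s_j+\tfrac12)^n>A^n-\sigma\geq0.$$
For even $k$, let $R\subset H^0(X,kA)$ be the space of sections of $k\xi$. Then
$(kM)^n$ is the moving self-intersection number of $|k\xi|$. By Fujita
approximation (\cite{Laz}, 11.4.11), the upper limit of $M^n$ is
$\operatorname{vol}(\xi)$. So $M^n>A^n-\sigma$ for some $k$. \eop

\section{An effective construction of isolated singularities}

We show that the system of Lemma \ref{vol} has small multiplicity along every
curve. For $R\subset H^0(X,kA)$ with base ideal $\bb$, put
$$
\mu_j:=\frac1k\max\{\ord_G\bb\ :\ G\subset X \mbox{ a subvariety of dimension }j\}.
$$
By semicontinuity, $\mu_1\geq\dots\geq\mu_n=0$.

\begin{pr}\label{ineq}
{\rm (Cf. \cite{Dem})} Let $\kappa>0$ be such that $\kappa A-U$ is nef. Let $G$
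be a subvariety of dimension $d$, where $1\leq d\leq n-1$, and assume that
$\mu:=\frac1k\ord_G\bb>\mu_{d+1}$. Then
$$
(A^d\cdot G)\prod_{j=d+1}^n\frac{\mu-\mu_j}{1+\kappa\mu_j}\ \leq\ \delta(R).
$$
\end{pr}

\pf For $j>d$ put $\epsilon_j=(\mu-\mu_j)/(1+\kappa\mu_j)$, so that
$0<\epsilon_j\leq\mu$.

\smallskip
\noindent STEP I: {\em every effective cycle $F$ of dimension $s\geq d$ satisfies}
\begin{equation}\label{cut}
A^s\cdot F\ \geq\ (A^d\cdot G)\,\mult_GF\prod_{j=d+1}^s\epsilon_j.
\end{equation}
We use induction on $s$. The case $s=d$ is clear. Let $s>d$. We may assume that
$F$ is a subvariety.

Fix a positive integer $a$. The products of $a$ elements of $R$ span a system
with base ideal $\bb^a$. Apply Lemma \ref{diff} to this system, with the integer
$e=ak\mu_s$. Since $\ord_F\bb^a\leq e$, we obtain a divisor
$D\in|akA+eU+W|$ that does not contain $F$ and has
$\mult_GD\geq ak(\mu-\mu_s)$. By the nefness of $\kappa A-U$, the induction
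hypothesis and (\ref{mult}),
\begin{align*}
ak(1+\kappa\mu_s)\,A^s\cdot F+W\cdot A^{s-1}\cdot F
&\geq A^{s-1}\cdot D\cdot F\\
&\geq ak(\mu-\mu_s)\,(A^d\cdot G)\,\mult_GF\prod_{j=d+1}^{s-1}\epsilon_j.
\end{align*}
Dividing by $a$ and letting $a\to\infty$ gives (\ref{cut}).

\smallskip
\noindent STEP II: {\em cycles of small degree in the base locus.}
Put $c=n-d$. Choose general members $D_1,\dots,D_c$ of $|R|$ and write
$\pi^*D_i=Z+M_i$. The $M_i$ are general members of a free linear system. So each
$M_1\cap\dots\cap M_i$ is empty or of pure codimension $i$, and it has no
component inside $Z$. Set $P_0=X$, and define effective cycles of codimension $i$
by
$$
P_i=\pi_*(M_1\cdots M_i),\qquad V_i=\pi_*(Z\cdot M_1\cdots M_{i-1}).
$$
No component of $P_i$ lies in the base locus, and $D_i$ contains no component of
$P_{i-1}$. The projection formula gives an equality of cycles
$$D_i\cdot P_{i-1}=P_i+V_i.$$

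The normalized degrees of the $V_i$ form a telescoping sum:
\begin{equation}\label{deg}
\sum_{i=1}^c\frac{A^{n-i}\cdot V_i}{k^i}=A^n-(\pi^*A)^d\cdot M^c\leq\delta(R).
\end{equation}
The inequality holds because $\pi^*A$ and $M$ are nef and $\pi^*A-M$ is
effective.

Put $p_i=k^{-i}\mult_GP_i$ and $v_i=k^{-i}\mult_GV_i$. We have $p_0=1$. We also
have $p_c=0$, because $P_c$ has dimension $d$ and $G$ lies in the base locus. By
(\ref{mult}), $p_i+v_i\geq\mu p_{i-1}$. Dividing by $\mu^i$ and summing over $i$
yields
\begin{equation}\label{sum}
\sum_{i=1}^cv_i\,\mu^{-i}\geq1.
\end{equation}

Now apply (\ref{cut}) to each $V_i$. Using (\ref{deg}) and $\epsilon_j\leq\mu$,
we get
$$
\delta(R)\geq(A^d\cdot G)\sum_{i=1}^cv_i\prod_{j=d+1}^{n-i}\epsilon_j
\geq(A^d\cdot G)\Big(\prod_{j=d+1}^n\epsilon_j\Big)\sum_{i=1}^cv_i\,\mu^{-i}.
$$
We conclude by (\ref{sum}). \eop

The constant $\kappa$ enters only through the products $\kappa\mu_j$. For large
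$j$ the multiplicity $\mu_j$ is so small that this product is harmless. The next
lemma measures the loss caused by the remaining indices.

\begin{lm}\label{num}
Let $\kappa>0$, $0<w<1$ and $\mu_1\geq\dots\geq\mu_n=0$ be real numbers with
$$
(\mu_d-\mu_{d+1})^{n-d}\leq w^d\prod_{j=d+1}^{n-1}(1+\kappa\mu_j)
\qquad(1\leq d\leq n-1).
$$
Put $\rho=\max\{1,\,2n\kappa/w\}$. If $\mu_1\geq1$, then
$1/w\leq(2n)^{n-1}\rho^{\gamma_n}$.
\end{lm}

\pf Define $\nu_d>0$ by
$\nu_d^{\,n-d}=w^d\prod_{j=d+1}^{n-1}(1+\kappa\mu_j)$. Then
$\mu_d\leq\nu_d+\dots+\nu_{n-1}$, and
\begin{equation}\label{rec}
\nu_{j-1}^{\,n-j+1}=\nu_j^{\,n-j}\,\frac{1+\kappa\mu_j}{w}
\qquad(2\leq j\leq n-1).
\end{equation}
Since $\mu_1\geq1$, some $\nu_d$ is at least $1/n$. Fix the largest such $d$.
For $d<j\leq n-1$ we have $\nu_j<1$, so (\ref{rec}) gives $\nu_{j-1}\geq\nu_j$.
Hence $\mu_j\leq n\nu_j$ for these $j$.

Let $s$ be the largest index with $d<s\leq n-1$ and $n\kappa\nu_s\geq1$. If there
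is none, let $s=d$. For $j>s$ we have $\kappa\mu_j<1$, and therefore
$$\nu_s\leq2\,w^{s/(n-s)}.$$
For $d<j\leq s$ we have $n\kappa\nu_j\geq1$, and so
$1+\kappa\mu_j\leq2n\kappa\nu_j$. By (\ref{rec}), this gives
$\nu_{j-1}\leq\nu_j\,\rho^{1/(n-j+1)}$. Putting $h=\sum_{i=1}^{s-1}1/(n-i)$, we
obtain
$$
\frac1n\leq\nu_d\leq2\,w^{s/(n-s)}\rho^{\,h}.
$$
Raise this to the power $(n-s)/s$. The claim follows because $(n-s)/s\leq n-1$
and $h(n-s)/s\leq\gamma_n$. \eop

\begin{rmk}{\rm
Since $(n-s)/(n-i)\leq1-(s-i)/n$, the term of index $s$ in the definition of
$\gamma_n$ is at most $1-\frac1s-\frac{s-1}{2n}$. Moreover,
$\frac1s+\frac s{2n}\geq\sqrt{2/n}$. Thus
$\gamma_n\leq1-\sqrt{2/n}+\frac1{2n}<1$.}
\end{rmk}

\begin{tm}\label{main}
Let $x_1,\dots,x_p$ be distinct points of $X$, let $s_1,\dots,s_p$ be
nonnegative integers, and put $\sigma=\sum_j(n+s_j+1)^n$. Let $P$ be a nef line
bundle, and let $A=mL+P$ with $m\geq C_n\sigma\tau^{\gamma_n}$.

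Then there is an effective $\mathbb Q$-divisor $D\equiv\lambda A$, with
$0<\lambda<1$, such that $\JJ(D)$ defines a finite scheme and
$\JJ(D)\subset\mm_{x_j}^{s_j+1}$ for every $j$.
\end{tm}

\pf Every subvariety $G$ of dimension $d$ has $A^d\cdot G\geq m^d$. In
particular $A^n\geq\sigma$, and we may choose $R\subset H^0(X,kA)$ as in Lemma
\ref{vol}. Put
$$\kappa=(n+2)^4\tau/m,\qquad w=\sigma/m<1.$$
By Lemma \ref{tangent}, $\kappa A-U$ is nef.

We check the hypothesis of Lemma \ref{num} for each $d$. It is trivial if
$\mu_d=\mu_{d+1}$. Otherwise, apply Proposition \ref{ineq} to a subvariety that
attains $\mu_d$. The hypothesis follows because
$\mu_d-\mu_j\geq\mu_d-\mu_{d+1}$ for $j>d$, and $\sigma/m^d\leq w^d$.

If $\mu_1$ were at least $1$, Lemma \ref{num} would give
$$
m\leq(2n)^{n-1}\sigma\max\Big\{1,\frac{2n(n+2)^4\tau}{\sigma}\Big\}^{\gamma_n}
<C_n\sigma\tau^{\gamma_n},
$$
contrary to assumption. So $\mu_1<1$. The closed set
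$\Sigma=\{y:\ord_y\bb\geq k\}$ therefore contains no curve, and is finite.

Choose a rational number $\lambda<1$ with $\lambda(n+s_j+\frac12)\geq n+s_j$ for
all $j$. Let $D$ be $\lambda/k$ times a general member of $|R|$. Since
$\mult_{x_j}D\geq n+s_j$, we have $\JJ(D)\subset\mm_{x_j}^{s_j+1}$
(\cite{Laz}, 9.3.2). Since $\lambda/k<1$, we also have
$\JJ(D)=\JJ(\bb^{\lambda/k})$ (\cite{Laz}, 9.2.26).

At a point $y\notin\Sigma$, some $D'\in|R|$ has multiplicity less than $k$. The
ideal $\JJ(\frac\lambda kD')$ is trivial at $y$ (\cite{Laz}, 9.5.13), and it is
contained in $\JJ(\bb^{\lambda/k})$. Hence $\JJ(D)$ is trivial outside $\Sigma$.
\eop

\section{Applications}

The divisor of Theorem \ref{main} is constructed on $X$ alone, so one bound
serves all the bundles below, whatever their ranks and Chern classes.

\begin{tm}\label{direct}
{\rm (Cf. \cite{dC}, Theorem 4.5)} Let $g:Y\to X$ be a smooth surjective
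morphism of nonsingular projective varieties, and let $N$ be a nef and $g$-big
line bundle on $Y$. Let $A$ be as in Theorem \ref{main}. Then the vector bundle
$$\mathcal F=g_*(K_Y+N)\otimes A$$
generates jets of orders $s_1,\dots,s_p$ at any $p$ distinct points of $X$.
\end{tm}

\pf Take $D$ as in Theorem \ref{main}, and let $T$ be the finite scheme defined
by $\JJ(D)$. Since $g$ is smooth, $\JJ(g^*D)$ is the ideal of $Y_T=Y\times_XT$
(\cite{dC}, Lemma 4.2). The divisor $N+g^*(A-D)$ is nef and big. By Nadel's
vanishing theorem, the restriction map
$$H^0(Y,K_Y+N+g^*A)\longrightarrow H^0(Y_T,K_Y+N+g^*A)$$
is onto.

By relative Kawamata--Viehweg vanishing, $R^ig_*(K_Y+N)=0$ for $i>0$. As $g$ is
flat, $g_*(K_Y+N)$ is locally free and commutes with base change. So the map
above is $H^0(X,\mathcal F)\to\mathcal F\otimes\OO_T$. Finally,
$\mathcal F\otimes\OO_T$ maps onto
$\bigoplus_j\mathcal F/\mm_{x_j}^{s_j+1}\mathcal F$. \eop

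\begin{cor}\label{bundles}
Let $E$ be a nef vector bundle of rank $r$ on $X$, and put
$\mathcal F=K_X\otimes E\otimes\det E\otimes L^{\otimes m}$.

\noindent{\rm (1)} If $m\geq C_n\sigma\tau^{\gamma_n}$, then $\mathcal F$
generates jets of orders $s_1,\dots,s_p$ at any $p$ distinct points.

\noindent{\rm (2)} If $m\geq2(n+2)^nC_n\tau^{\gamma_n}$, then $\mathcal F$ embeds
$X$ in the Grassmannian of $r$-dimensional quotients of $H^0(X,\mathcal F)$.
\end{cor}

\pf For (1), apply Theorem \ref{direct} to the bundle of one-dimensional
quotients $Y=\PP(E)$, with $N=\OO_Y(r+1)$. Here
$g_*(K_Y+N)=K_X\otimes E\otimes\det E$.

In case (2), part (1) shows that $\mathcal F$ separates any two points and
generates $1$-jets at every point. So the map to the Grassmannian is everywhere
defined, injective and unramified. \eop

This proves the theorem of the introduction; the statement about $K_X+mL$ is the
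case $E=\OO_X$.

\section{The determinant cannot be lowered}

Gieseker \cite{Gie} showed that ample bundles on $\PP^2$ need not be globally
generated. The next examples determine the power of $\det E$ that an effective
statement requires.

\begin{pr}\label{det}
Let $X=\PP^2$, $L=\OO(1)$ and $d\geq3$. There are nef bundles $E_1$ and $E_2$, of
rank $3$ and determinant $\OO(d)$, with the following properties.

\noindent{\rm (1)} For $m\leq d$, the bundle
$K_X\otimes E_1\otimes L^{\otimes m}$ is not globally generated.

\noindent{\rm (2)} For $m\leq(d+3)/2$, the sections of
$K_X\otimes E_2\otimes L^{\otimes m}$ generate it at no point.
\end{pr}

\pf Let $S_k$ be the space of ternary forms of degree $k$. Let $Q$ be the
cokernel of
$$(x^d,y^d,z^d):\OO(-d)\longrightarrow\OO^{\oplus3}.$$
It is a globally generated bundle of rank $2$ and determinant $\OO(d)$. For
$k\geq0$ we have
$$H^1(Q(k))\simeq H^2(\OO(k-d))\simeq S_{d-3-k}^*,$$
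compatibly with multiplication by forms.

A functional $\phi\in S_{d-3}^*$ thus defines an extension
$$0\to Q\to E\to\OO\to0.$$
The bundle $E$ is nef, being an extension of nef bundles. A form $f\in S_k$ lifts
to a section of $E(k)$ if and only if $\phi(fh)=0$ for all $h\in S_{d-3-k}$. We
take $k=m-3$, so that $E(k)=K_X\otimes E\otimes L^{\otimes m}$. If $k<0$, the
quotient $\OO(k)$ has no sections and both claims are clear. Assume $k\geq0$.

For (1), let $\phi$ be evaluation at a vector representing a point $o$. If
$k\leq d-3$, every $f\in S_k$ that lifts must vanish at $o$. So $E(k)$ is not
generated at $o$.

For (2), put $k_0=\lfloor(d-3)/2\rfloor$. Choose $\dim S_{k_0}$ points that impose
independent conditions on $S_{k_0}$. Let $\phi$ be the sum of the evaluations at
vectors representing them. A nonzero $f\in S_k$ with $k\leq k_0$ is nonzero at
one of these points. As $d-3-k\geq k_0$, some $h\in S_{d-3-k}$ is nonzero at that
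point and zero at all the others. Then $\phi(fh)\neq0$. Hence every section of
$E(k)$ lies in $Q(k)$. \eop

\begin{rmk}{\rm
Fix $\alpha<1$ and an integer $m_0$. For $d\gg0$, the bundle $A=\OO(d)$ is such
that $A-\alpha\det E_1-m_0L$ is ample, and yet $K_X\otimes E_1\otimes A$ is not
globally generated. So the exponent $1$ of $\det E$ is optimal, both in Corollary
\ref{bundles} and in \cite{dC}, Corollary 4.6. Here $X$ and $L$ are fixed, so
letting $m$ depend on $\tau$ does not help.

In the same way, $E_2$ shows that generation at a general point requires an
exponent of at least $1/2$. Taking products with $\PP^{n-2}$ gives the same
conclusions in every dimension $n\geq2$.}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AS} U. Angehrn, Y.-T. Siu, Effective freeness and point separation for
adjoint bundles, Invent. Math. 122 (1995), 291--308.

\bibitem{dC} M. A. A. de Cataldo, Effective nonvanishing, effective global
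generation, Ann. Inst. Fourier 48 (1998). Numbering follows the arXiv version of
1997.

\bibitem{Dem} J.-P. Demailly, A numerical criterion for very ample line bundles,
J. Differential Geom. 37 (1993), 323--374.

\bibitem{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, Local positivity of ample line
bundles, J. Differential Geom. 42 (1995), 193--219.

\bibitem{ELN} L. Ein, R. Lazarsfeld, M. Nakamaye, Zero-estimates, intersection
theory, and a theorem of Demailly, in {\em Higher-dimensional complex varieties
(Trento, 1994)}, de Gruyter, 1996.

\bibitem{Ful} W. Fulton, {\em Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gie} D. Gieseker, $p$-ample bundles and their Chern classes, Nagoya
Math. J. 43 (1971), 91--116.

\bibitem{Han} J. Han, A linear bound for Fujita's freeness conjecture,
arXiv:2609.01574.

\bibitem{Laz} R. Lazarsfeld, {\em Positivity in algebraic geometry I, II},
Springer, 2004.

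\bibitem{OAI} OpenAI, Fujita's freeness conjecture, preprint, September 2026,
github.com/openai/math.

\bibitem{Siu} Y.-T. Siu, Effective very ampleness, Invent. Math. 124 (1996),
563--571.

\end{thebibliography}

\end{document}
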